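# Chaotic beats of unbounded strength in a second-harmonic coupler

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one-way coupling of two second-harmonic generators produces chaotic beats with an arbitrarily large Lyapunov exponent, while all losses and the pump amplitude stay fixed. Under an explicit condition, and with suitably tuned pumps, the exponent grows linearly with the coupling $s_1$. We find the slope and show that no trajectory can exceed it asymptotically. The topological entropy of the beats is at least of order $s_1\ln\ln s_1/\ln s_1$. The beats form an invariant set of saddle type, which is not claimed to be an attractor. Strong symmetric feedback removes all chaos.

*Keywords*: Chaotic beats; optical coupler; Lyapunov exponent; Melnikov method.

## I. Introduction

Chaotic beats are oscillations whose envelope collapses and revives in an irregular order [Grygiel & Szlachetka, 2002]. They have been found in Chua's circuits [Cafagna & Grassi, 2004], in second-harmonic generation (SHG) [Śliwa *et al.*, 2007a] and in Kerr oscillators [Śliwa & Grygiel, 2011; Chmielewski *et al.*, 2025]. Hyperchaotic beats are also known [Śliwa *et al.*, 2008]. Their strength is usually measured by the maximal Lyapunov exponent (MLE).

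Śliwa *et al.* [2007b] proposed to strengthen the chaos by injecting the field of one SHG system into another. They computed an MLE of $0.0436$ in their main example, and saw it grow over a finite range of couplings. Later work reports $0.0708$ for two Kerr oscillators at the same damping $0.5$, and $0.1085$ for one weakly damped modulated oscillator [Śliwa & Grygiel, 2011]. Chaos in a cavity with both harmonics driven goes back to Savage & Walls [1983]. To our knowledge, all these exponents are numerical, and it has not been determined how strong the beats can become at given losses.

In this letter we answer this question for the coupler of Śliwa *et al.* [2007b]. We construct chaotic beats whose MLE is asymptotic to an explicit multiple of the coupling, and we prove a matching upper bound. A saddle periodic orbit can have a large exponent too, so we also show that the entropy is large: it is linear in the coupling up to a logarithm.

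The tools are classical. We use the method of Melnikov [1963], applied to damped systems by Holmes & Marsden [1981] and to a laser model by Holm & Kovačič [1992]. We also use the geometry of pulses joining slow manifolds [Fenichel, 1979; Kaper & Kovačič, 1996]. The particular difficulty here is that the chaos is decided at second order of perturbation theory, and the estimates must hold uniformly over infinitely many closely spaced pulses. We begin with a single generator.

## II. Pulses in a single SHG system

A generator with fundamental mode $A$ and second harmonic $B$ obeys [Drummond *et al.*, 1980]

$$\dot A=-i\omega A-\gamma_AA+\epsilon A^*B+Fe^{-i\Omega_At},\qquad \dot B=-2i\omega B-\gamma_BB-\tfrac12\epsilon A^2 .\tag{1}$$

Throughout, $\epsilon$, $F$ and all damping constants are positive. For $\Omega_A=\omega$ there is the solution

$$A=A_0e^{-i\omega t},\quad B=-B_0e^{-2i\omega t},\qquad \epsilon A_0^2=2\gamma_BB_0,\quad F=A_0(\gamma_A+\epsilon B_0),\tag{2}$$

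with $A_0,B_0>0$. Its linearization splits into two $2\times2$ blocks with positive determinants and traces $-\gamma_A-\gamma_B\mp\epsilon B_0$. Hence (2) is exponentially stable when

$$\epsilon B_0<\gamma_A+\gamma_B .\tag{3}$$

Without pump and losses, in rotating and scaled variables, the generator becomes

$$\alpha'=\alpha^*\beta,\qquad \beta'=-\tfrac12\alpha^2 .\tag{4}$$

This system conserves $N=|\alpha|^2+2|\beta|^2$ and $H_0=\frac12\operatorname{Im}(\alpha^{*2}\beta)$ [Armstrong *et al.*, 1962]. Each point $(0,Z)$ with $r=|Z|>0$ is an equilibrium with eigenvalues $0,0,\pm r$. It is joined to $(0,-Z)$ by the two pulses

$$\alpha_0=\sqrt2\,rw\operatorname{sech}r(\tau-\tau_*),\qquad \beta_0=-Z\tanh r(\tau-\tau_*),\qquad w^2=Z/r .\tag{5}$$

These pulses will be the revivals of our beats. The next fact is needed for the upper bound.

**Lemma 1.** *The time average of $\alpha$ vanishes on every solution of (4).*

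*Proof.* For $I=|\alpha|^2$ we have

$$I'^2=2I^2(N-I)-16H_0^2,\qquad I''=2NI-3I^2,\qquad(\arg\alpha)'=2H_0/I .$$

If $H_0=0$, then $I\equiv0$ or $I$ is a $\operatorname{sech}^2$ pulse, so $\alpha\to0$.

Otherwise the cubic equals $2(I-I_1)(I_2-I)(I+I_3)$, where $0<I_1\le I\le I_2$ and $I_1I_2I_3=8H_0^2$. If $I_1=I_2$, then $\alpha$ rotates uniformly at a nonzero rate. If $I_1<I_2$, then $I$ is periodic, and in one period $\alpha$ is multiplied by $e^{i\phi}$ with

$$0<|\phi|=\int_{I_1}^{I_2}\frac{4|H_0|\,dI}{I\sqrt{2(I-I_1)(I_2-I)(I+I_3)}}<\frac{4\pi|H_0|}{\sqrt{2I_1I_2I_3}}=\pi .$$

In both cases the average is zero. ∎

## III. Beats in the coupler

In the coupler of Śliwa *et al.* [2007b], the transmitter (1) drives a receiver

$$\begin{aligned}\dot a&=-i\omega a-\gamma_aa+\epsilon a^*b+Fe^{-i\Omega_at}+s_1A,\\ \dot b&=-2i\omega b-\gamma_bb-\tfrac12\epsilon a^2+s_1B .\end{aligned}\tag{6}$$

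Feedback adds the terms $-s_2a$ and $-s_2b$ to the two equations (1). Until Subsection F we take $s_2=0$ and $s_1>0$.

For a solution of (6), let $\lambda$ be the upper exponential growth rate of the fundamental matrix of the receiver's variational equation. The variational equation of the coupler is block triangular. So when the transmitter is in the state (2) and (3) holds, a positive $\lambda$ is the MLE of the whole coupler. Put

$$R=\frac{\epsilon B_0}{\gamma_b}\,s_1 .$$

**Theorem 1.** *Let the transmitter be in the state (2), and let $\nu>0$ satisfy*

$$\nu\operatorname{sech}\frac{\pi\nu}{2}\cdot\epsilon B_0(\gamma_A+\epsilon B_0)>\gamma_b(\gamma_a+\gamma_b).\tag{7}$$

*For every $\eta\in(0,1)$ there are $c,s_0>0$ with the following property. For all $s_1>s_0$ and $\Omega_a=\omega+\nu R$, the receiver has a compact invariant set $\mathcal K$, in the rotating frame with the pump phase as an extra variable, such that:*

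*(a) Every trajectory in $\mathcal K$ is a two-sided infinite train of revivals of $|a|$. Their heights are within a factor $1\pm\eta$ of $\sqrt2R/\epsilon$. They are separated by intervals of order $R^{-1}\ln R$, in which $|a|$ collapses below $1/c$.*

*(b) The signs of all revivals, and the numbers of periods $2\pi/(\nu R)$ between consecutive ones, can be prescribed independently. Each of these numbers ranges over at least $c\ln R$ values.*

*(c) Every trajectory in $\mathcal K$ has $\lambda\ge(1-\eta)R$.*

*(d) The topological entropy of the flow on $\mathcal K$ is at least $cR\ln\ln R/\ln R$.*

**Theorem 2.** *(i) For arbitrary pump frequencies and initial conditions, $\lambda\le C(1+s_1)$, with $C$ independent of $s_1$.*

*(ii) Let the transmitter be in the state (2), and let $\eta>0$. For all sufficiently large $s_1$, every solution has $\lambda\le(1+\eta)R$, whatever $\Omega_a$ is.*

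Thus the beats of Theorem 1 attain the largest possible exponent asymptotically. By the variational principle and the inequality of Ruelle [1978], Theorem 2 also bounds their entropy by a constant times $R$. Part (i) shows that the exponential growth of the MLE with $s_1$, reported on a finite range by Śliwa *et al.* [2007b], cannot continue.

Conditions (3) and (7) are easy to meet together. Take $\nu=1$, so that $\nu\operatorname{sech}(\pi\nu/2)>0.39$.

- For an arbitrary receiver, choose $\gamma_A$ large and $F$ such that $\epsilon B_0=\gamma_A$.
- For identical generators with $\gamma_a\ge\gamma_b$, choose $\epsilon B_0$ slightly below $\gamma_a+\gamma_b$.
- For the constants of Śliwa *et al.* [2007b], namely $\gamma_a=\gamma_A=0.5$, $\gamma_b=0.005$, $\gamma_B=0.05$ and $\epsilon=0.1$, both conditions hold for $0.24\le F\le2.4$. For instance, $F=1.8$ gives $A_0=2$, $B_0=4$ and $R=80s_1$.

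For the proofs, set $\mu=1/R$, $\tau=Rt$ and

$$a=\frac{iR}{\epsilon}\,\alpha e^{-i\omega t},\qquad b=-\frac R\epsilon\,\beta e^{-2i\omega t}.$$

Then (6) becomes

$$\alpha'=\alpha^*\beta-\mu\gamma_a\alpha-i\mu p+g,\qquad \beta'=-\tfrac12\alpha^2+\mu\gamma_b(1-\beta),\tag{8}$$

where

$$p=\gamma_bA_0/B_0,\qquad g=\mu^2fe^{-i\theta},\qquad f=\epsilon F,\qquad\theta=\nu\tau+\pi/2 .$$

Condition (7) now reads $f\nu\operatorname{sech}(\pi\nu/2)>(\gamma_a+\gamma_b)p$. We write $\alpha=x+iy$, $\beta=u+iv$ and $\ell=\ln(1/\mu)$. Below, $\mu$ is small, and the constants $C,c$ do not depend on it.

### A. Motion during a collapse

Regard $g$ and $\mu$ as variables, with $g'=-i\nu g$ and $\mu'=0$. For $\chi=\pm1$, the point $\alpha=0$, $\beta=\chi$, $g=\mu=0$ is an equilibrium. It has the simple eigenvalues $1$ and $-1$, and its other eigenvalues lie on the imaginary axis.

Near such an equilibrium, the centre-stable and centre-unstable manifolds and their strong foliations have any prescribed finite smoothness, and they can be straightened [Fenichel, 1979; Deng, 1990; Jones, 1995]. The variables $g,\mu$ evolve isometrically, so they are constant on the strong fibres and can be kept as coordinates. We obtain coordinates $X,Y\in\mathbb R$ and $Z=U+iV$, depending smoothly on $(\alpha,\beta,g,\mu)$, in which

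$$X'=\Gamma_uX,\qquad Y'=-\Gamma_sY,\qquad Z'=h(Z,g,\mu)+XYq .\tag{9}$$

Here $\Gamma_u,\Gamma_s,q$ are smooth functions of all variables, and $\Gamma_u=\Gamma_s=1$ at the equilibrium. On the centre manifold $X=Y=0$ we have $Z=\beta$.

We work in the two boxes

$$\Pi_\chi=\{|X|,|Y|,|Z-\chi|\le\rho\}.$$

The number $\rho$ is fixed, and so small that $\frac34\le\Gamma_u,\Gamma_s\le\frac54$. One further restriction on $\rho$ appears in Subsection D.

The centre manifold is a graph $\alpha=\bar\alpha(Z,g,\mu)$. It contains all nearby equilibria, so $\bar\alpha$ and $h$ vanish at $g=\mu=0$. For $|g|=O(\mu^2)$ this gives $\bar\alpha'=O(\mu^2)$ along the flow. Substitution in (8) then yields

$$\bar\alpha=-\frac{i\mu p}{Z^*}+O(\mu^2),\qquad h=\mu\gamma_b(1-Z)+\frac{\mu^2p^2}{2Z^{*2}}+O(\mu^3).\tag{10}$$

In particular, for $V=O(\mu)$,

$$\operatorname{Re}h=\mu\gamma_b(1-U)+O(\mu^2),\qquad \operatorname{Im}h=-\mu\gamma_bV+O(\mu^3).\tag{11}$$

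### B. A single revival

At $g=\mu=0$, the pulse (5) leaves $\Pi_\chi$ through a face $X=\sigma\rho$, $\sigma=\pm1$, with $Y=0$. We orient $X$ so that, for real $Z$, we have $w=\sigma$ if $\chi=1$ and $w=i\sigma$ if $\chi=-1$. We call $\sigma$ the sign of the revival.

The pulse enters $\Pi_{-\chi}$ transversally through a face $|Y|=\rho$, with $X=0$ and with $Z$ replaced by $-Z$. So for $|Z-\chi|\le\rho/2$ and small $Y,g,\mu$, there is a smooth transition map between these faces, with bounded transition time.

For an orbit leaving with $Y=0$, denote the entry values of $X$ and $Z$ by $\Phi(Z,g,\mu)$ and $S(Z,g,\mu)$. Then $\Phi(Z,0,0)=0$ and $S(Z,0,0)=-Z$.

Let $\theta$ be the pump phase at exit, and let $\tau_*$ be the time from exit to the peak of the real-$Z$ pulse (5). This time depends on $\chi,\sigma$ and, smoothly, on $r$. With $\kappa_r=\nu\operatorname{sech}(\pi\nu/2r)$, define

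$$\begin{aligned}M_{+,\sigma}(\theta,r)&=-\sqrt2\,\pi\sigma\,[(\gamma_a+\gamma_b)p+f\kappa_r\cos(\theta+\nu\tau_*)],\\ M_{-,\sigma}(\theta,r)&=\sqrt2\,\pi\sigma f\kappa_r\sin(\theta+\nu\tau_*).\end{aligned}\tag{12}$$

**Lemma 2.** *For each $\chi,\sigma$ there is a continuous function $c_0(U)\ne0$ with the following property. Uniformly for $|Z-\chi|\le\rho/2$ and $|V|\le\mu$, with $r=|U|$,*

$$S=-Z+O(\mu),\qquad \operatorname{Im}S=-V+O(\mu^2),\tag{13}$$

$$c_0\Phi=\mu^2M_{\chi,\sigma}-2\mu\gamma_bV+o(\mu^2),\tag{14}$$

$$c_0\,\partial_\theta\Phi=\mu^2\partial_\theta M_{\chi,\sigma}+o(\mu^2),\qquad\partial_U\Phi=O(\mu^2),\qquad\partial_V\Phi=O(\mu).\tag{15}$$

*Proof. Step 1: an energy balance.* Smoothness gives $S=-Z+O(\mu)$ and $\Phi=O(\mu)$. The function

$$H=H_0-\mu px-\mu\gamma_bv$$

is the Hamiltonian of (8) without the damping terms and $g$. Direct differentiation gives the exact identity

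$$H'=-\mu(2\gamma_a+\gamma_b)H-2\mu^2\gamma_a\gamma_bv-\mu^2(\gamma_a+\gamma_b)px+\operatorname{Im}[(\alpha^*\beta-i\mu p)g^*].\tag{16}$$

By (10), on the centre manifold $H=-\mu\gamma_bV+O(\mu^3)$ whenever $V=O(\mu)$.

Let the orbit leave $\Pi_\chi$ at time $0$ with $Y=0$, and put $L=4\ell$. Follow it from time $-L$ until it enters $\Pi_{-\chi}$. There reset $X$ from $\Phi$ to $0$, and follow the new orbit until time $L$.

On the two tails, $X$ and $Y$ respectively decay at rate at least $3/4$, so they are $O(\mu^3)$ at times $\mp L$. By (11), $V$ changes by $O(\mu^2L)$ on each tail. Hence

$$H(-L)=-\mu\gamma_bV+O(\mu^3L),\qquad H(L)=-\mu\gamma_b\operatorname{Im}S+O(\mu^3L).$$

Both values are $O(\mu^2)$, and $|H'|\le C\mu|H|+C\mu^2$. So $H=O(\mu^2L)$ on both pieces, and the first term of (16) integrates to $O(\mu^3L^2)$.

On both pieces, $|\alpha|+|v|\le C(e^{-3|\tau|/4}+\mu)$. At each fixed time, the orbit converges uniformly to the pulse (5) with $Z=U$, on which $v=0$. We can therefore apply dominated convergence to the other terms of (16), using

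$$\int\operatorname{Re}\alpha_0\,d\tau=\sqrt2\,\pi\operatorname{Re}w,\qquad\int\alpha_0'\,e^{i(\theta+\nu\tau)}d\tau=-i\sqrt2\,\pi\kappa_r\,w\,e^{i(\theta+\nu\tau_*)} .$$

The integral of $H'$ over the two pieces is thus $\mu^2M_{\chi,\sigma}+o(\mu^2)$.

The drop of $H$ at the reset is $(c_0+o(1))\Phi$, where $c_0=\partial_XH_0$ at the unperturbed entry point. At $g=\mu=0$, the function $H_0$ vanishes on the hypersurface $X=0$. Its gradient is nonzero where $\alpha\neq0$, so $c_0\ne0$. We conclude that

$$c_0\Phi=\mu\gamma_b(\operatorname{Im}S-V)+\mu^2M_{\chi,\sigma}+o(\mu^2).\tag{17}$$

The argument also applies with $f=0$. It then gives $\Phi(Z,0,\mu)=O(\mu^2)$ for real $Z$, so

$$\partial_\mu\Phi(Z,0,0)=0\qquad\text{for real }Z.\tag{18}$$

*Step 2: there is no first-order phase shift.* Take $g=0$ and $Z$ real. Differentiate the orbit with respect to $\mu$ at $\mu=0$, and mark the derivatives by the index $1$.

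By (9) and (10), $Z_1'$ is real on the incoming tail, while $X_1$ decays exponentially as $\tau\to-\infty$. So $\alpha_1\to-ip/Z$ and $v_1\to0$ there. By (18), $X_1=0$ on the outgoing tail, where $Z_1'$ is again real. Hence $v_1\to\operatorname{Im}\partial_\mu S$ as $\tau\to+\infty$.

For $\chi=1$ the pair $(y_1,v_1)$ satisfies

$$y_1'=-uy_1+xv_1-p,\qquad v_1'=-xy_1,$$

where $x,u$ are given by (5). A solution with the required limits at $-\infty$ is

$$y_1=\frac pr\tanh r(\tau-\tau_*),\qquad v_1=\frac{\sigma\sqrt2\,p}{r}\operatorname{sech}r(\tau-\tau_*).$$

It is the only one. Indeed, the homogeneous system has the bounded solution $(x,2u)$, which does not tend to zero. Its Wronskian is proportional to $\cosh r(\tau-\tau_*)$, so every independent solution is unbounded as $\tau\to-\infty$.

For $\chi=-1$, the pair $(x_1,v_1)$ satisfies the same homogeneous system, with $(x,u)$ replaced by $(y,-u)$. It tends to zero at $-\infty$, so it vanishes identically.

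In both cases $v_1\to0$ at $+\infty$. Therefore

$$\operatorname{Im}\partial_\mu S(Z,0,0)=0\qquad\text{for real }Z.\tag{19}$$

*Step 3: Taylor expansion.* Since $|V|\le\mu$ and $|g|=\mu^2f$, relation (19) gives (13). Then (17) gives (14). Relation (18) gives the bound on $\partial_U\Phi$, and the bound on $\partial_V\Phi$ follows from $\Phi(Z,0,0)=0$. Finally,

$$\Phi=\Phi(Z,0,\mu)+\partial_g\Phi(U,0,0)\,g+O(\mu^3),$$

and the error remains $O(\mu^3)$ after differentiation in $\theta$. The middle term is a first harmonic in $\theta$. Comparing its Fourier coefficients with (14) gives the first formula of (15). ∎

### C. Generation of arbitrary sequences of revivals

By (7), each of the four functions $M_{\chi,\sigma}(\cdot,1)$ has a simple zero in $[0,2\pi]$. Choose closed intervals $J_{\chi,\sigma}$ of length less than $1$ around these zeros, on which $\partial_\theta M_{\chi,\sigma}\ne0$.

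Take $\eta<\rho/8$ so small that the following holds for $|r-1|\le2\eta$: the derivative $\partial_\theta M_{\chi,\sigma}$ is nonzero on $J_{\chi,\sigma}$, and $M_{\chi,\sigma}$ has opposite signs at the endpoints. It suffices to prove Theorem 1 with errors $O(\eta)$ in place of $\eta$.

Put $\eta_+=\eta$, $\eta_-=\eta+50\gamma_b\mu\ell$ and $K=60/\eta$. In the exit faces of $\Pi_\chi$, define

$$\mathcal A_{\chi,\sigma}=\{X=\sigma\rho,\ |Y|\le\mu^3,\ |U-\chi|\le\eta_\chi,\ |V|\le\mu/\sqrt\ell,\ \theta\in J_{\chi,\sigma}+2\pi\mathbb Z\}.$$

The allowed waiting times are indexed by the sets of integers

$$\mathcal N_-=\{k:12\ell\le2\pi k/\nu\le13\ell\},\qquad\mathcal N_+=\{k:K\ell\le2\pi k/\nu\le2K\ell\}.$$

The long waits in $\Pi_+$ let the injected second harmonic restore the amplitude lost in $\Pi_-$.

Call a continuous arc in $\mathcal A_{\chi,\sigma}$ *full of index $k$* if $\theta$ runs along it from one endpoint of $J_{\chi,\sigma}+2\pi k$ to the other.

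**Lemma 3.** *Take a full arc of index $k$ in $\mathcal A_{\chi,\sigma}$, a sign $\sigma'$ and an integer $k'\in\mathcal N_{-\chi}$. After one revival and one passage through $\Pi_{-\chi}$, some subarc becomes a full arc of index $k+k'$ in $\mathcal A_{-\chi,\sigma'}$.*

*Proof.* Since $|Y|\le\mu^3$, the entry values $X_{\rm in},Z_{\rm in}$ differ from $\Phi,S$ by $O(\mu^3)$. Also $\mu V=o(\mu^2)$. By (14), $X_{\rm in}=O(\mu^2)$ along the arc. At the two ends it has opposite signs and modulus at least $c\mu^2$.

At time $\tau$ after entry, while the orbit is in the box,

$$|XY|\le\min(C\mu^2e^{5\tau/4},\ \rho^2e^{-3\tau/4}).$$

So $Z$ moves by $o(1)$ during a time $3K\ell$. Within this time an orbit can leave the box only through $|X|=\rho$, and it does so transversally.

Move along the arc from the end where $X_{\rm in}$ has sign $\sigma'$ towards the first zero of $X_{\rm in}$. The passage time $T$ starts below $3\ell$. It varies continuously while it is at most $3K\ell$, and it exceeds $3K\ell$ near that zero. Hence, on some subarc, the exit phase runs exactly across $J_{-\chi,\sigma'}+2\pi(k+k')$. On this subarc $T=2\pi k'/\nu+O(1)$.

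It remains to check the bounds on $Y,U,V$ at exit. We have $T\ge11\ell$. So $|Y|\le\mu^8$ at exit, and $|XY|\le\mu^8$ throughout the passage.

By (11) and (13), the exit value of $|V|$ is at most

$$\Big(\frac\mu{\sqrt\ell}+C\mu^2\Big)e^{-\mu\gamma_bT}+C\mu^3T\le\frac\mu{\sqrt\ell}-10\gamma_b\mu^2\sqrt\ell+C\mu^2<\frac\mu{\sqrt\ell}.$$

In $\Pi_-$ we have $T\le14\ell$ and $|U'|\le3\gamma_b\mu$. So at exit

$$|U+1|\le\eta+42\gamma_b\mu\ell+C\mu<\eta_- .$$

In $\Pi_+$ the entry value of $|U-1|$ is at most $\eta+51\gamma_b\mu\ell$. By (11), its exit value is at most

$$(\eta+51\gamma_b\mu\ell)e^{-\mu\gamma_bT}+C\mu^2\ell\le\eta+\gamma_b\mu\ell\,(51-K\eta+o(1))<\eta .\qquad∎$$

Let $\mathcal K$ consist of all complete trajectories that visit the sets $\mathcal A_{\chi,\sigma}$, with alternating $\chi$, through passages of the kind described in Lemma 3. Take $\theta$ modulo $2\pi$. The defining conditions are closed, the crossings are transversal and the return times are bounded. So $\mathcal K$ is compact and invariant.

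Start from the full arc $Y=0$, $Z=\chi$. Repeated use of Lemma 3 gives nested compact subarcs, whose intersection realizes any prescribed forward sequence of pairs $(\sigma_n,k_n)$. Starting at step $-m$ and passing to a convergent subsequence as $m\to\infty$, we realize any two-sided sequence. This proves (b).

During each revival the orbit is $O(\mu)$-close to (5), with $|r-1|\le2\eta$. In the middle of each passage, $X$ and $Y$ are $O(\mu^4)$, so $\alpha=O(\mu)$ by (10). This proves (a).

For (d), take trajectories whose zeroth exit has index $0$, and let their sequences differ only in the choices from $\mathcal N_+$. Suppose that two of the sequences first differ at a certain passage. The corresponding exit times differ by at least $(2\pi-1)/\nu$. When the first trajectory reaches $|X|=\rho$, the second is still in the same box, with

$$|X|\le\rho\,e^{-3(2\pi-1)/4\nu}.$$

So the two trajectories are separated by a fixed distance.

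A cycle of two passages takes time at most $(2K+14)\ell$. Thus $n$ cycles give $|\mathcal N_+|^n$ separated trajectories. The entropy per unit of $\tau$ is at least

$$\frac{\ln|\mathcal N_+|}{(2K+14)\ell}\ge c\,\frac{\ln\ell}{\ell}.$$

Multiplying by $R$ proves (d).

### D. The Lyapunov exponent of the beats

Fix a trajectory in $\mathcal K$. On the exit faces, consider the cone of tangent vectors

$$|\delta Y|\le\mu^3|\delta\theta|,\qquad|\delta U|\le\mu^{1/2}|\delta\theta|,\qquad|\delta V|\le\mu^{3/2}|\delta\theta| .\tag{20}$$

We show that it is invariant and expanded.

By (15) and the choice of $J_{\chi,\sigma}$, a nonzero vector in (20) arrives at the next box with

$$|\delta X_{\rm in}|\ge c\mu^2|\delta\theta|,\qquad|\delta Z_{\rm in}|+|\delta\theta_{\rm in}|\le C|\delta\theta|,\qquad\delta Y_{\rm in}=0 .$$

Inside the box, compare orbits at equal times after entry, and put $\xi=\delta X/X$ and $\zeta=\delta Y/Y$. Then $\zeta(0)=0$. The integral $\int_0^T\Gamma_u\,d\tau$ is at least $8\ell$, and $|X_{\rm in}|=\rho\exp(-\int_0^T\Gamma_u\,d\tau)$. So $\xi_0=\xi(0)$ satisfies

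$$|\xi_0|\ge c\mu^2\exp\Big(\int_0^T\Gamma_u\,d\tau\Big)|\delta\theta|\ge c\mu^{-6}|\delta\theta| .\tag{21}$$

The derivatives of $h$ in $Z$ and $\theta$ are $O(\mu)$. Linearizing (9) therefore gives

$$\begin{aligned}|\xi'|+|\zeta'|&\le C_0\big(|X||\xi|+|Y||\zeta|+|\delta Z|+|\delta\theta_{\rm in}|\big),\\ |\delta Z'|&\le C\mu\big(|\delta Z|+|\delta\theta_{\rm in}|\big)+C\mu^8\big(|\xi|+|\zeta|\big),\end{aligned}$$

where $C_0$ does not depend on $\rho$.

As long as $|\xi|,|\zeta|\le2|\xi_0|$, Gronwall's inequality and (21) give $|\delta Z|\le\mu^5|\xi_0|$. Since $\int(|X|+|Y|)\,d\tau\le8\rho/3$, it follows that

$$|\xi-\xi_0|+|\zeta|\le(6C_0\rho+o(1))|\xi_0|\le\tfrac12|\xi_0|,$$

provided $\rho$ was chosen below $1/(24C_0)$. By continuity, these bounds hold during the whole passage.

The exit time varies by $\delta T=-\xi(T)/\Gamma_u$, so $|\delta T|\ge|\xi_0|/3$. At the exit face,

$$\delta\theta_{\rm out}=\delta\theta_{\rm in}+\nu\,\delta T,\qquad\delta Y_{\rm out}=Y(\zeta-\Gamma_s\delta T),\qquad\delta Z_{\rm out}=\delta Z(T)+Z'\delta T .$$

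Here $|Y|\le\mu^8$, and (11) gives $U'=O(\mu)$ and $V'=O(\mu^2)$. Thus $|\delta\theta_{\rm out}|\ge\nu|\xi_0|/4$, and the image vector lies in (20) again.

In the box, $\Gamma_u\ge1-C_1(|X|+|Y|+|Z-\chi|+\mu)$, with $C_1$ independent of $\eta$. Along our trajectory $|Z-\chi|\le3\eta$. By (21), each step increases $\ln|\delta\theta|$ by at least

$$(1-4C_1\eta)T-2\ell-C .$$

A cycle of two steps lasts at least $K\ell$. Hence $|\delta\theta|$ grows at a rate of at least $1-4C_1\eta-5/K=1-O(\eta)$ per unit of $\tau$.

Finally, subtract $\delta\theta/\nu$ times the vector field from the tangent vector at each exit face. The resulting vectors have no $\theta$-component, so they are values of a single solution of the receiver's variational equation. Their $X$-components have modulus $\rho\Gamma_u|\delta\theta|/\nu$. Therefore $\lambda\ge(1-O(\eta))R$. This proves (c) and completes the proof of Theorem 1. ∎

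### E. The upper limit of chaoticity

We now prove Theorem 2. In the linearization of (6), the terms that mix the two modes are skew-symmetric. Consequently

$$\tfrac12\frac d{dt}\big(|\delta a|^2+|\delta b|^2\big)=-\gamma_a|\delta a|^2-\gamma_b|\delta b|^2+\epsilon\operatorname{Re}(b\,\delta a^{*2}),\tag{22}$$

and so

$$\lambda\le\epsilon\limsup_{t\to\infty}\frac1t\int_0^t|b|\,dt' .\tag{23}$$

The nonlinear terms conserve $|A|^2+2|B|^2$ and $|a|^2+2|b|^2$. The first quantity is therefore eventually bounded independently of $s_1$. The second is then eventually at most $C(1+s_1)^2$. With (23), this proves (i).

For (ii), use (8), in which only the bound $|g|\le\mu^2f$ matters. We have

$$\tfrac12N'=-\mu\gamma_a|\alpha|^2-2\mu\gamma_b|\beta|^2+2\mu\gamma_bu-\mu py+\operatorname{Re}(\alpha^*g).\tag{24}$$

So every solution eventually stays in a ball that is independent of $\mu\le1$.

Suppose (ii) fails. By (23), there are $\mu_n\to0$ and solutions whose upper time average of $|\beta|$ is at least $1+\eta$. Let $m_n$ be a weak limit of the time-average measures of the $n$th solution, taken along times that realize this upper average. Let $m$ be a weak limit point of the $m_n$.

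For every smooth function, the $m_n$-integral of its derivative along (4) is $O(\mu_n)$. Thus $m$ is invariant under (4). Lemma 1 and the ergodic theorem give $\int\alpha\,dm=0$.

Averaging (24), dividing by $\mu_n$ and passing to the limit, we find

$$\Big(\int|\beta|\,dm\Big)^2\le\int|\beta|^2dm\le\int|\beta|\,dm .$$

This contradicts $\int|\beta|\,dm\ge1+\eta$. ∎

### F. Suppression of chaos by feedback

Śliwa *et al.* [2007b] observed that their beats cease to be chaotic when $s_2=s_1$. At strong coupling this holds for all initial conditions.

**Proposition.** *Let $s_1=s_2=s$, and let $D$ be the smallest of the numbers $\big||\Omega-\omega|-s\big|$ for $\Omega=\Omega_a,\Omega_A$. Suppose that $D$ exceeds a constant depending only on $\epsilon$, $F$ and the losses. Then any two solutions approach each other exponentially, and all Lyapunov exponents are negative.*

*Proof.* Let $\gamma$ and $\bar\gamma$ be the smallest and largest damping constants. The undamped linear equations for $(a,A)$ are skew-Hermitian, with frequencies $\omega\pm s$. So the damped linear equations have a forced response $(a_\circ,A_\circ)$ of norm at most $W=2F/(D-\bar\gamma)$. Put

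$$E=|a-a_\circ|^2+|A-A_\circ|^2+2|b|^2+2|B|^2 .$$

In $\dot E$ the coupling terms cancel, as do the cubic terms not containing $a_\circ$ or $A_\circ$. Hence

$$\tfrac12\dot E\le-\gamma E+C\epsilon\,(WE+W^2\sqrt E).$$

For small $W$, it follows that eventually $\epsilon|b|,\epsilon|B|\le\gamma/2$.

Add (22) to its counterpart for the transmitter. The coupling terms cancel again, so perturbations eventually decay at rate at least $\gamma/2$. The equations are quadratic, so the difference of two solutions obeys the same linearization, taken at their midpoint. It therefore decays at the same rate. ∎

For the frequencies of Theorem 1, $D\to\infty$ as $s\to\infty$ unless $\nu\epsilon B_0=\gamma_b$.

## IV. Final remarks

One-way coupling supports beats of unlimited chaoticity in a receiver with arbitrary fixed losses. Their MLE is asymptotic to $\epsilon B_0s_1/\gamma_b$, which is the largest value any trajectory can have with this transmitter, and their entropy is $s_1^{1+o(1)}$. Since the losses stay fixed, the growth is not a change of time unit. The carrier frequency $\omega$ drops out of (8), so the envelope can be kept slow relative to the carrier by taking $\omega\gg R$.

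The result has three limitations.

1. The set $\mathcal K$ is of saddle type. We have not proved that a typical initial condition has a positive exponent, which is what the simulations cited in the Introduction indicate for their parameters.
2. The transmitter is pumped at exact resonance, and the receiver's detuning grows with $s_1$. Theorem 1 therefore does not cover the particular frequencies simulated by Śliwa *et al.* [2007b].
3. The threshold $s_0$ is not explicit.

It remains open whether an attractor can have an exponent of order $s_1$, and whether the factor $\ln\ln s_1/\ln s_1$ in the entropy is optimal.
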